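\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\title{The second-order term in the size of Kakeya sets over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Chao proved that a Kakeya set in $\F_q^n$ has at least $(2-1/q)^{-(n-1)}q^n$ points, which gives the correct leading term as $q\to\infty$. We improve this bound for every $n\ge2$ and every $q$. In dimension three we prove the stronger bound $q^3/4+q^2/2-o(q^2)$. It holds even for almost Kakeya sets, and for these it is sharp. This settles the three-dimensional case of a problem of Bukh and Chao.
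\end{abstract}

Throughout, $\F$ denotes the field with $q$ elements.

\begin{definition}
A set $K\subseteq\F^n$ is {\em Kakeya} if it contains a line in each direction. It is {\em almost Kakeya} if it contains a line in each direction of the form $(b_1,\dots,b_{n-1},1)$.
\end{definition}

We prove two lower bounds.

\begin{theorem}\label{thm:all}
For all $n\ge2$ and all $q$, every Kakeya set $K\subseteq\F^n$ satisfies
\[
|K|\ \ge\ (q^n+q^{n-1})\Bigl(2-\frac{n-2}{(n-1)q}\Bigr)^{-(n-1)}.
\]
\end{theorem}

\begin{theorem}\label{thm:three}
Every almost Kakeya set $K\subseteq\F^3$, and hence every Kakeya set in $\F^3$, satisfies
\[
|K|\ \ge\ \frac{q^3}{4}+\frac{q^2}{2}-O\Bigl(\frac{q^2}{\sqrt{\log q}}\Bigr).
\]
\end{theorem}

\begin{remark}
For every $q$ there is an almost Kakeya set in $\F^3$ with at most $q^3/4+q^2/2+q/4$ points (Appendix~\ref{app}). The gaps that remain for Kakeya sets and in higher dimensions are described after the proofs.
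\end{remark}

The finite field Kakeya problem is due to Wolff~\cite{Wolff}. Dvir~\cite{Dvir} proved that $|K|\ge q^n/n!$. Saraf and Sudan~\cite{SS} brought multiplicities into the argument and obtained $\frac12(q/2.6)^n$. Dvir, Kopparty, Saraf and Sudan~\cite{DKSS} raised this to $(2-1/q)^{-n}q^n$. The best previous general bound that we know of is that of Bukh and Chao~\cite{BC}:
\begin{equation}\label{eq:BC}
|K|\ \ge\ (2-1/q)^{-(n-1)}q^n=\frac{q^n}{2^{n-1}}\Bigl(1+\frac{n-1}{2q}+O_n(q^{-2})\Bigr).
\end{equation}
It holds for almost Kakeya sets too. For odd $q$, a construction of Dvir (see~\cite{SS}) gives almost Kakeya sets whose size has the same expansion with $n-1$ in place of $(n-1)/2$. Bukh and Chao~\cite[Section 4]{BC} posed the problem of closing this gap. Theorem~\ref{thm:three} closes it for $n=3$, where \eqref{eq:BC} gives $q^3/4+q^2/4+O(q)$. For Kakeya sets in any dimension, Theorem~\ref{thm:all} raises the coefficient $(n-1)/2$ to $n/2$. For $n=2$ it gives the classical bound $q(q+1)/2$, which is attained for even $q$.

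Both proofs compare the given lines with their translates through the origin. For Theorem~\ref{thm:all} we make the comparison with high multiplicity. We count the conditions at each point degree by degree, which is the idea of~\cite{BC}. The gain comes from an estimate for the Hilbert function of a larger set of directions. Ball, Blokhuis and Domenzain~\cite{BBD} had earlier given Kakeya bounds in terms of the ideal of the directions.

For Theorem~\ref{thm:three} we use the arithmetic genus of the union of the lines, a tool introduced into incidence geometry by Koll\'ar~\cite{Kollar}. The genus would give the sharp bound at once, were it not for points on exactly three non-coplanar lines. The main work is to control these points. We show that if $K$ is small, then nearly all its lines lie in a curve that resembles a complete intersection of two surfaces of degree $q$. Most of the troublesome points lie on the remaining part of that curve. We then show that this part lowers the genus by enough to pay for them.

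\section{Preliminaries}

We work over an uncountable algebraically closed field $\K\supset\F$. Put $S=\K[x_1,\dots,x_n]$, and let $S_j$ be the space of forms of degree $j$.

\begin{fact}[\cite{DKSS}]\label{fact:SZ}
A non-zero polynomial in $d$ variables that vanishes to order $r$ at every point of $\F^d$ has degree at least $rq$.
\end{fact}

Fix $r\ge1$. For a finite set $X\subset\PP^{n-1}$, let $h_X(j)$ be the codimension in $S_j$ of the forms vanishing to order $r$ on $X$. With $N=\binom{r+n-2}{n-1}$ we have $h_X(j)\le N|X|$, and interpolation gives equality for $j\ge r|X|$. Writing $*$ for a single point, define
\[
u_r(X)=\sum_{j\ge0}\bigl(N|X|-h_X(j)\bigr),\qquad
\delta_r(X)=u_r(X)-|X|u_r(*)=\sum_{j\ge0}\bigl(|X|h_*(j)-h_X(j)\bigr).
\]

\begin{proposition}\label{prop:compare}
Consider finitely many lines in $\K^n$ with distinct directions. Let $X$ be the set of their directions, and $X_p$ the set of directions of those through $p$. Let $I$ be the ideal of polynomials vanishing to order $r$ along the lines, $\bar I$ the ideal of their top-degree parts, and $J$ the ideal of forms vanishing to order $r$ on $X$. Then $\bar I\subseteq J$, and
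\[
\dim J/\bar I+\sum_p\delta_r(X_p)\le\delta_r(X).
\]
\end{proposition}

\begin{proof}
If a polynomial vanishes to order $r$ along a line, its top-degree part does so along the parallel line through the origin. Thus $\bar I\subseteq J$, and $S_{\le D}/I_{\le D}$ has dimension $\sum_{j\le D}h_X(j)+\dim(J/\bar I)_{\le D}$. This space embeds in $V=\bigoplus_\ell S_{\le D}/(I_\ell^r)_{\le D}$, which has dimension $|X|\sum_{j\le D}h_*(j)$. For large $D$ its codimension is therefore $\delta_r(X)-\dim(J/\bar I)_{\le D}$.

Fix a large $T$. For large $D$, the Chinese remainder theorem shows that $V$ maps onto $\bigoplus_p\bigoplus_{\ell\ni p}S/(I_\ell^r+\mathfrak m_p^T)$, where $p$ runs over the intersection points. Moving $p$ to the origin, we see that the image of $S$ in the summand for $p$ has codimension $\delta_r(X_p)$. So the codimension above is at least $\sum_p\delta_r(X_p)$.
\end{proof}

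The rest of this section is needed only for Theorem~\ref{thm:three}. A {\em curve} is a possibly empty closed subscheme of $\PP^3$ of pure dimension one without embedded points. The degree of a scheme or sheaf of dimension at most one is the linear coefficient of its Hilbert polynomial. We write $H$ for a general plane and $\cE_H$ for the restriction of a sheaf $\cE$ to it.

\begin{fact}\label{fact:curve}
Let $Y$ be a curve.
\begin{enumerate}
\item[(a)] For a non-zero form $f$, the ideal $I_Y:f$ defines a curve $Y:f$, and there is an exact sequence $0\to\cO_{Y:f}(-\deg f)\to\cO_Y\to\cO_{Y\cap V(f)}\to0$.
\item[(b)] If $I_Y$ contains two coprime forms of degree at most $b$, then $h^1(\cO_Y(l))\le\max(2b-l,0)\deg Y$.
\item[(c)] The curve $Y$ contains at most $q\deg Y$ points of $\F^3$.
\end{enumerate}
\end{fact}

In (b), the vanishing for $l\ge2b$ is inherited from the complete intersection, and each twist changes $h^1$ by at most $\deg Y$. For (c), cut each component by the level sets of a non-constant coordinate.

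\begin{fact}[{\cite[Sections 1, 2 and 4]{Har}}]\label{fact:refl}
Let $\cR$ be a reflexive sheaf of rank two on $\PP^3$, with Chern classes $c_1,c_2,c_3$. Then $\cR^\vee\cong\cR(-c_1)$. The sheaf $\mathcal Q=\mathcal Ext^1(\cR,\cO)$ has finite length $c_3$, and $\cR$ is locally free outside its support. A section of $\cR(a)$ that vanishes on no surface gives a curve $A$ of degree $c_2(\cR(a))=a^2+ac_1+c_2$ and exact sequences
\[
0\to\cO(-a)\to\cR\to I_A(a+c_1)\to0,\qquad
0\to\cO_A(2a+c_1-4)\to\omega_A\to\mathcal Q\to0.
\]
\end{fact}

On a general line, $\cR$ splits as $\cO(m_1)\oplus\cO(m_2)$. We call $(m_1,m_2)$ the {\em type} of $\cR$, and we put $\gamma=\gamma(\cR)=c_2-m_1m_2$.

\begin{proposition}\label{prop:coh}
We have $\gamma\ge0$. Let $\cS=\cO(m_1)\oplus\cO(m_2)$ on $\PP^3$. Suppose that $l_0\ge\max(1,|m_1|,|m_2|)$ and that $H^1(\cR_H(l))=0$ for all $l\ge l_0$. Then
\[
h^1(\cR(l_0))+c_3/2\le4\gamma l_0,\qquad
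h^0(\cR(l))\ge\chi(\cS(l))-5\gamma l_0\quad(0\le l\le l_0).
\]
\end{proposition}

\begin{proof}
Restricting to a line and summing over twists gives $h^0(\cR_H(l))\le h^0(\cS_H(l))$, and then $h^0(\cR(l))\le h^0(\cS(l))$. By duality $h^2(\cR_H(l))\le h^2(\cS_H(l))$. Riemann--Roch gives
\[
\chi(\cR_H(l))=\chi(\cS_H(l))-\gamma,\qquad
\chi(\cR(l))=\chi(\cS(l))-\gamma(l+2+c_1/2)+c_3/2.
\]
The first formula shows that $0\le h^1(\cR_H(l))\le\gamma$. Also $h^2(\cR(l))\le\sum_{j>l}h^1(\cR_H(j))$, which is zero for $l=l_0$ and at most $\gamma l_0$ for $l\ge0$. Both claims now follow from the second formula, since $h^0(\cS(l_0))=\chi(\cS(l_0))$.
\end{proof}

\begin{proposition}\label{prop:gen}
Let $\cE$ be torsion-free of rank two on $\PP^3$. If $\cE(k)$ is generated by global sections outside a curve, then $H^1(\cE_H(l))=0$ for $l\ge3k+c_1(\cE)$.
\end{proposition}

\begin{proof}
Two general sections give $\cO_H^2\subseteq\cE_H(k)$. The quotient $\mathcal T$ is killed by their determinant $\Delta$, a form of degree $2k+c_1(\cE)$. A sum of copies of $\cO_H/(\Delta)$ maps to $\mathcal T$ with cokernel of finite length. Hence $H^1(\mathcal T(j))=0$ for $j\ge\deg\Delta$.
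\end{proof}

On a normal projective surface we use Mumford's intersection product of Weil divisors~\cite[Examples 7.1.16 and 8.3.11]{Fulton}. It is computed on a resolution, from pullbacks orthogonal to the exceptional curves. For effective divisors with no common component it is a sum of non-negative local terms, which are the usual ones at smooth points.

\begin{proposition}\label{prop:ok}
Let $W'$ be the normalization of an integral surface in $\PP^3$. Let $M\ge H$ be a Weil divisor on $W'$ such that $|M|$ has no fixed component. Then $2h^0(M)\le M^2+O(M\cdot H)$, with an absolute constant.
\end{proposition}

\begin{proof}
Pass to a resolution on which the moving part $\tilde M$ of $|M|$ is base point free. Then $\tilde M$ is big and nef, $\tilde M^2\le M^2$, and $\tilde M\cdot H=M\cdot H$. Consider the Okounkov body of $\tilde M$ for the flag made of a general plane section and a general point on it. By~\cite[Theorem A and Sections 1--2]{LM}, valid in every characteristic, it is a convex planar set of area $\tilde M^2/2$ with at least $h^0(M)$ lattice points. Intersecting with $H$ shows that it lies in $[0,M\cdot H]^2$. Its number of lattice points therefore exceeds its area by at most $O(M\cdot H)$.
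\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

Put $d=n-1$. Let $X$ consist of the $q^d+q^{d-1}$ points of $\PP^{n-1}(\F)$ with $(x_1,x_2)\ne(0,0)$. In this section $n$ and $q$ are fixed and $r\to\infty$.

\begin{lemma}\label{lem:dir}
We have $u_r(X)\le\bigl((dq+1)|X|+o(1)\bigr)r^n/n!$.
\end{lemma}

\begin{proof}
Let $P\ne0$ be a form vanishing to order $r$ on $X$, and let $(a_1,\dots,a_n)$ be its lexicographically least exponent. Write $P=x_1^{a_1}P'$. The polynomial $P'(1,x_2,\dots,x_n)$ has degree $a_2+\dots+a_n$ and vanishes to order $r$ on $\F^d$. The polynomial $P'(0,1,x_3,\dots,x_n)$ is non-zero, has degree $a_3+\dots+a_n$, and vanishes to order at least $r-a_1$ on $\F^{d-1}$. By Fact~\ref{fact:SZ}, the vector $a/r$ lies in neither of the cylinders
\[
\{a\in\mathbb R_{\ge0}^n:a_2+a_3+\dots+a_n<q\},\qquad
\{a\in\mathbb R_{\ge0}^n:qa_1+a_3+\dots+a_n<q\}.
\]
So $h_X(j)$ is at least the number of exponents $a$ of degree $j$ with $a/r$ in their union.

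The bases of the cylinders are simplices of volumes $q^d/d!$ and $q^{d-1}/d!$. The mean coordinate sums on these bases are $dq/n$ and $(1+(d-1)q)/n$. With $v=a_3+\dots+a_n$, the intersection of the cylinders has volume $\int_{v<q}(q-v)^2/q=2q^d/n!$. Put $T=|X|\ge q+1$. The part of the union with coordinate sum at most $T$ then has volume
\[
\frac{T|X|}{d!}-\frac{dq^{d+1}+q^{d-1}(1+(d-1)q)+2q^d}{n!}
=\frac{T|X|}{d!}-\frac{(dq+1)|X|}{n!}.
\]
Only the terms with $j\le Tr$ contribute to $u_r(X)$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Choose a line of $K$ in each direction of $X$, and let $m_p$ be the number of chosen lines through $p\in K$. Then $\sum_pm_p=q|X|$. Since $h_{X_p}(j)\le\min\bigl(Nm_p,\binom{j+d}{d}\bigr)$, we have
\[
u_r(X_p)\ge\bigl(d\,m_p^{1+1/d}+o(1)\bigr)r^n/n!,
\]
with equality for a single point. Insert this and Lemma~\ref{lem:dir} into Proposition~\ref{prop:compare}, and let $r\to\infty$. We get $\sum_pd(m_p^{1+1/d}-m_p)\le(dq+1-d)|X|$, that is,
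\[
\sum_{p\in K}m_p^{1+1/d}\le(2q-1+1/d)|X|.
\]
H\"older's inequality gives $(q|X|)^{d+1}\le|K|\bigl((2q-1+1/d)|X|\bigr)^d$, which is the claim.
\end{proof}

The ratio of this bound to \eqref{eq:BC} is
\[
\Bigl(1+\frac1q\Bigr)\Bigl(1+\frac1{d(2q-1)}\Bigr)^{-d}>\Bigl(1+\frac1q\Bigr)\Bigl(1-\frac1{2q-1}\Bigr)\ge1,
\]
so the improvement is always strict.

\section{Proof of Theorem~\ref{thm:three}}

All implied constants are absolute. We may assume that $q$ is large and that
\begin{equation}\label{eq:small}
4|K|\le q^3+2q^2.
\end{equation}
Choose a line of $K$ in each direction $(b_1,b_2,1)$. We write $C$ both for this set of $q^2$ lines and for their union in $\PP^3$, where the plane at infinity is $H_\infty=V(x_0)$. By the Schwartz--Zippel lemma, a surface of degree $e$ contains at most $eq$ of the lines.

A {\em triple point} of a set of lines is a point through which exactly three of them pass, these three not being coplanar. Suppose that $m\ge1$ lines pass through $p$. The terms $j=0,1$ show that $\delta_1(X_p)\ge\max(m-1,2m-4)$, and $\delta_1(X_p)=3$ for three coplanar lines. Hence
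\begin{equation}\label{eq:local}
2m-\delta_1(X_p)\le4,\qquad
3m-2\delta_1(X_p)\le\begin{cases}5&\text{at a triple point,}\\4&\text{elsewhere.}\end{cases}
\end{equation}
Apply Proposition~\ref{prop:compare} to $C$ with $r=1$. Here $J=(g_1,g_2)$ with $g_i=x_i^q-x_ix_3^{q-1}$, and $\delta_1(X)=\sum_{0\le i,j<q}(i+j)=q^3-q^2$. By \eqref{eq:local} and \eqref{eq:small},
\begin{equation}\label{eq:defect}
\dim J/\bar I\le q^3-q^2-(2q^3-4|K|)\le q^2.
\end{equation}

We shall consider reflexive sheaves $\cR$ of rank two with a non-zero map $\sigma:\cR\to\cO(q)$. By Fact~\ref{fact:refl}, the image of $\sigma$ is $\phi I_Z(q)$ for a form $\phi$ and a curve $Z$, and the kernel is $\cO(c_1+\deg\phi-q)$. If $C$ were a complete intersection of two surfaces of degree $q$, we could take $\cR=\cO^2$ and $Z=C$. The first lemma gives an approximation to this.

\begin{lemma}\label{lem:exist}
There is such a pair $(\cR^*,\sigma)$, with form $\phi^*$ and curve $Z^*$, that has the following properties. The type of $\cR^*$ and the degree of $\phi^*$ are $O(1)$, and $\gamma(\cR^*)=O(q)$. The curve $Z^*$ contains all but $O(q)$ lines of $C$. For some $k\le q/100$, the sheaf $\cR^*(k)$ is generated by global sections outside a curve.
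\end{lemma}

\begin{proof}
For $0\le l<q$ the generators $g_1,g_2$ identify $J_{q+l}$ with $S_l^2$. By \eqref{eq:defect} there is $k\in[q/200,q/100]$ for which $\bar I_{q+k}$ has codimension $O(q)$ in $S_k^2$. Let $U=H^0(I_C(q+k))$. Restriction to $H_\infty$ gives a map $\alpha:U\to S_k^2$ with image $\bar I_{q+k}$. We claim that
\begin{enumerate}
\item[(i)] the determinants $\det(\alpha(P),\alpha(P'))$, for $P,P'\in U$, are not all zero, and their gcd has degree $O(1)$;
\item[(ii)] for $k\le l\le20k$, the space $S_{l-k}\alpha(U)$ has codimension $O(q)$ in $S_l^2$.
\end{enumerate}
Let $U_1$ be the set of leading monomials of first entries of elements of $\alpha(U)$. Let $U_2$ be the set of leading monomials of second entries of the elements whose first entry is zero. Each $U_i$ omits $O(q)$ monomials of degree $k$. So, for each variable, it has a member in which that variable has exponent $O(1)$. Every monomial in $U_1U_2$ leads one of the determinants, and (i) follows. Deleting a random factor from a uniformly random monomial leaves a uniformly random monomial of the next lower degree. So the proportion of monomials of degree $l$ with no divisor in $U_i$ is $O(1/q)$, which gives (ii).

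Fix $P_1,P_2\in U$ with $\det(\alpha(P_1),\alpha(P_2))\ne0$. A relation among elements of $U$ with coefficients of degree less than $q-k$ restricts on $H_\infty$ to a relation among their images under $\alpha$. After cancelling powers of $x_0$, we see that $P_1,P_2$ satisfy no such non-trivial relation. On the other hand,
\[
h^0(I_C(q+10k))\le2\binom{10k+3}3<3\binom{9k+3}3.
\]
So each $P\in U$ satisfies $v_0P=v_1P_1+v_2P_2$, where the $v_i$ have degree at most $9k$ and no common factor. Restricting to $H_\infty$ shows that $x_0\nmid v_0$. Put $\lambda(P)=(v_1/v_0,v_2/v_0)$. This is well defined and linear in $P$, because $27k<q-k$.

Let $\cE(k)$ be the subsheaf of $\K(\PP^3)^2$ generated by $\lambda(U)$, and let $\cR^*=\cE^{\vee\vee}$. The map $(\lambda_1,\lambda_2)\mapsto\lambda_1P_1+\lambda_2P_2$ sends $\cE$ into $I_C(q)$ and extends to $\sigma:\cR^*\to\cO(q)$. The form $\phi^*$ is the gcd of $U$. Its restriction to $H_\infty$ divides $g_1$ and $g_2$ times each determinant in (i), so $\deg\phi^*=O(1)$.

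In codimension one, $\cE(k)/\cO^2$ is generated by two general elements of $\lambda(U)$, and each is killed by its $v_0$. So $c_1=c_1(\cE)$ satisfies $2k+c_1\le18k$. Let $l\in\{19k,20k\}$. By Proposition~\ref{prop:gen}, and since $\cO(-k)^2\subseteq\cE$, we have $\chi(\cE_H(l))=h^0(\cE_H(l))$. The kernel of $\sigma$ has negative degree in this twist, so $H^0(\cE_H(l))$ embeds in the forms of degree $q+l$ on $H$. The image contains all multiples of $U|_H$ of this degree, and it is contained in the forms vanishing on $C\cap H$. Compare these two spaces with their counterparts on $H_\infty$. By semicontinuity of rank and (ii),
\[
2\binom{l+2}2-O(q)\ \le\ \chi(\cE_H(l))\ \le\ 2\binom{l+2}2.
\]
The middle term equals $2\binom{l+2}2+c_1(l+\frac32)+\frac12c_1^2-c_2(\cE_H)$. Using both values of $l$, we get $c_1=O(1)$ and $c_2(\cE_H)=O(q)$.

Let $L$ be a general line in $H_\infty$. On $H_\infty$ we have $\alpha(P)=\lambda_1(P)\alpha(P_1)+\lambda_2(P)\alpha(P_2)$. So the maps from $U\otimes\cO_L$ to $\cR^*(k)|_L$ and to $\cO_L(k)^2$ have the same kernel. By (i), the image of the second has colength $O(1)$. Hence both summands of $\cR^*|_L$ have degree at least $-O(1)$. By semicontinuity this also holds on a general line of $\PP^3$, so the type is $O(1)$.

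Finally, $c_2(\cE_H)=m_1m_2+\gamma(\cR^*)+\operatorname{length}(\cR^*_H/\cE_H)$. The last two terms are non-negative, so both are $O(q)$. A line of $C$ that is not in $Z^*$ lies in $V(\phi^*)$ or in the support of $\cR^*/\cE$. There are $O(q)$ lines of each kind.
\end{proof}

We need sections of much smaller degree. The next lemma finds them at the cost of passing to a subsheaf.

\begin{lemma}\label{lem:lower}
There are an integer $k\in[q^{0.7},q^{0.9}]$, a form $F$ of degree $O\bigl(q/(k\sqrt{\log q})\bigr)$, and a reflexive sheaf $\cR$ with $F\cR^*\subseteq\cR\subseteq\cR^*$, such that $\cR(k)$ is generated by global sections outside a curve. The type of $\cR$ is $O(1+\deg F)$.
\end{lemma}

\begin{proof}
Propositions~\ref{prop:coh} and~\ref{prop:gen} give $h^0(\cR^*(l))\ge2\binom{l+3}3-O(q^2)$ for $0\le l\le q/10$. A subsheaf of rank one lies in some $\cO(m)$ with $m\le O(1)$, so it accounts for at most $\binom{l+3}3+O(q^2)$ of these sections. Hence there are two generically independent sections in degree $O(q^{2/3})$. A non-zero section of least degree $a$ gives a sequence
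\[
0\to\cO(-a)\to\cR^*\to I_A(a+c_1)\to0,\qquad a=O(q^{2/3}),
\]
and another section gives a non-zero form $Q\in I_A$ of degree $O(q^{2/3})$.

For a form $F$, let $\cR^F$ be the kernel of $\cR^*\to\cO_{V(F)}(a+c_1)$. It is reflexive and contains $F\cR^*$, so its type is $O(1+\deg F)$. It sits in a sequence
\begin{equation}\label{eq:RF}
0\to\cO(-a)\to\cR^F\to I_{A:F}(a+c_1-\deg F)\to0.
\end{equation}
List the irreducible factors $f_1,f_2,\dots$ of $Q$, with repetitions, in the following order. Put $A_0=A$, $A_i=A_{i-1}:f_i$ and $w_i=\deg f_i$. Among the remaining factors, choose $f_i$ to maximize
\[
\kappa_i=\deg(A_{i-1}\cap V(f_i))/w_i.
\]
The curves $A_i$ decrease, so $\kappa_1\ge\kappa_2\ge\cdots$. The last $A_i$ is empty. For $F=f_1\cdots f_i$, Fact~\ref{fact:curve}(a) and \eqref{eq:RF} give
\begin{equation}\label{eq:c2}
c_2(\cR^F)=c_2(\cR^*)-\sum_{j\le i}w_j(\kappa_j-a).
\end{equation}
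Since $\gamma(\cR^F)\ge0$, the left side is at least $-O((1+\deg F)^2)$. As $a$ and $\deg F$ are $O(q^{2/3})$, it follows that $\sum_{\kappa_j\ge q^{0.7}}w_j\kappa_j=O(q)$. Put $s(t)=\sum_{\kappa_j\ge t}w_j$. The sum of $s(t)$ over integers $t\ge q^{0.7}$ is then $O(q)$. So some integer $t\in[q^{0.7},q^{0.8}]$ has
\[
s(t)=O\bigl(q/(t\log q)\bigr).
\]
Let $F_0$ be the product of the $f_j$ with $\kappa_j\ge t$. Put $A'=A:F_0$ and $\cR'=\cR^{F_0}$. By \eqref{eq:c2}, $\gamma(\cR')=O(q)$.

For each later factor $f_i$, the scheme $A_{i-1}\cap V(f_i)\cap H$ has length less than $tw_i$ and lies on an integral plane curve of degree $w_i$. By duality on that curve, it imposes independent conditions in every degree at least $t+w_i$. Repeated use of Fact~\ref{fact:curve}(a), restricted to $H$, shows that $A'\cap H$ imposes independent conditions in every degree at least $t+\deg Q$. Hence $I_{A'\cap H}(2t)$ is globally generated on $H$. Also, by \eqref{eq:RF}, $H^1(\cR'_H(l))=0$ for $l\ge2t$.

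Proposition~\ref{prop:coh} now gives $h^1(\cR'(2t))=O(tq)$. For $l>2t$, the cokernel of $H^0(\cR'(l))\to H^0(\cR'_H(l))$ has dimension $h^1(\cR'(l-1))-h^1(\cR'(l))$. Put $\Lambda=\sqrt{\log q}$. There is then an integer $k\in[\Lambda t,2\Lambda t]$ for which this cokernel has dimension $O(q/\Lambda)$.

Let $k'=k+a+c_1-\deg F_0$, and let $F_1$ be the gcd of $H^0(I_{A'}(k'))$. It divides $Q$. By \eqref{eq:RF}, the forms of degree $k'$ on $H$ that vanish on $A'\cap H$ span a space of dimension $O(q/\Lambda)$ modulo $F_1$. They include all multiples of some form of degree $2t$ coprime to $F_1|_H$. So this dimension is at least $(k'-2t)\deg F_1/2$, and $\deg F_1=O(q/(k\Lambda))$. The same bound holds for $\deg F_0=s(t)$.

Take $F=F_0F_1$ and $\cR=\cR^F$. The sections of $I_{A:F}(k'-\deg F_1)$ have no common factor, so \eqref{eq:RF} shows that $\cR(k)$ is generated outside a curve.
\end{proof}

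The next two lemmas share the following setting. Let $(\cR,\sigma)$ have form $\phi$ and curve $Z$. Let $e$ be a positive integer with $|m_1|,|m_2|,\deg\phi\le e\le q/10$. Let $C_1\subseteq C$ be any set of lines contained in $Z$, and let $\Sigma$ be its set of triple points. The {\em residual curve} $Y$ is defined by $I_Y=I_Z:I_{C_1}$.

Where $\cR$ is locally free, $Z$ is a local complete intersection. So $\deg Y=\deg Z-|C_1|$, and at such points $I_Y/I_Z=\mathcal Hom(\cO_{C_1},\cO_Z)\cong\omega_{C_1}$. A triple point is not Gorenstein, since its local ring modulo a general linear form is $\K[u,v]/(u,v)^2$. Therefore
\begin{equation}\label{eq:cyclic}
I_Y/I_Z\text{ is not cyclic at any point of $\Sigma$ where $\cR$ is locally free.}
\end{equation}
In particular, all but $c_3$ points of $\Sigma$ lie on $Y$.

\begin{lemma}\label{lem:link}
In this setting,
\[
4|K|\ \ge\ q^3+2q^2+\tfrac12q\gamma-c_3+\bigl(q\deg Y+2\chi(\cO_Y)-|\Sigma|\bigr)-O(e^2q+e\deg Y).
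\]
\end{lemma}

\begin{proof}
Put $z=\deg Z$, $y=\deg Y$, $s=-c_1-2\deg\phi$ and $\nu=2q+s-4$. Note that $|s|\le4e$. By Fact~\ref{fact:refl},
\[
z=(q-\deg\phi-m_1)(q-\deg\phi-m_2)+\gamma=q^2+sq+\gamma+O(e^2),
\]
and $\cO_Z(\nu)$ has colength $c_3$ in $\omega_Z$. Thus $-2\chi(\cO_Z)=\nu z+c_3$. The sheaf $I_{C_1}/I_Z$ embeds in $\mathcal Hom(\cO_Y,\omega_Z(-\nu))=\omega_Y(-\nu)$, and both have degree $y$. Hence $\chi(\cO_Z)-\chi(\cO_{C_1})\le-\chi(\cO_Y)-\nu y$.

Now sum the second inequality of \eqref{eq:local} over the points of $K$ on $C_1$. Since $\chi(\cO_{C_1})=|C_1|-\sum_p\delta_1(X_p)$, we get
\begin{align*}
4|K|+|\Sigma|&\ge(3q-2)(z-y)+2\chi(\cO_{C_1})\\
&\ge(q+2-s)z+(q+2s-6)y+2\chi(\cO_Y)-c_3.
\end{align*}
Finally, $(q+2-s)z\ge q^3+2q^2+\frac12q\gamma-O(e^2q)$.
\end{proof}

It remains to show that the bracket in Lemma~\ref{lem:link} is non-negative up to a small error. If $Y$ has small genus, this follows from Fact~\ref{fact:curve}(c). The difficulty comes from the parts of $Y$, possibly non-reduced, that lie on surfaces of low degree.

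\begin{lemma}\label{lem:count}
In the same setting, let $e\le k\le b\le q$, and suppose that $\cR(k)$ is generated by global sections outside a curve. Let $f$ be a form of degree $e$ that vanishes on no line of $C_1$. Suppose that the ideal of $Y'=Y:f$ contains two coprime forms of degree at most $b$. Then $\deg Y\le\deg Y'+2eq$, and
\[
|\Sigma|\le q\deg Y+2\chi(\cO_Y)+c_3+O(keq+b\deg Y').
\]
\end{lemma}

\begin{proof}
Take two general sections of $\cR(k)$. Their determinant $\Delta$ has degree at most $4k$. Their images $P_1,P_2\in I_Z$ under $\sigma/\phi$ have degree $D=q+k-\deg\phi\in[q,q+k]$. The form $\Delta P_1$ is coprime to $f$. The scheme $B=V(P_1,P_2,f)$ contains $Y\cap V(f)$, which gives the first claim.

We have $I_Y=I_Z$ at the generic point of every curve in $V(f)$. At such a point, $I_Z/(P_1,P_2)$ is generated by two elements and killed by $\Delta$. Hence
\begin{equation}\label{eq:degB}
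\deg B\le\deg Y-\deg Y'+8ke.
\end{equation}

\smallskip\noindent{\bf Splitting $B$ into layers.}
Write $f=\prod_Wf_W^{e_W}$, where $W$ runs over the integral components of $V(f)$, and let $W'$ be the normalization of $W$. Choose general homogeneous coordinates, one of which is $x$. Then $f'=\partial_x\prod_Wf_W$ is coprime to $f$. Substituting $x+\epsilon$ for $x$ gives a ring homomorphism
\[
\theta:\cO_{V(f)}\longrightarrow\tilde\cO=\prod_W\cO_{W'}[\epsilon]/(\epsilon^{e_W}).
\]
Here $\epsilon$ has degree one, so the coefficient of $\epsilon^j$ is a section of $\cO_{W'}(-j)$. On $W$ we have $f_W(x+\epsilon)=\epsilon\,\partial_xf_W+\cdots$. So $\theta$ is injective, and it is an isomorphism where $f'\ne0$. On a general plane section, the Euler characteristic of $\tilde\cO$ is at most $e$, and that of $\cO_{V(f)}$ is at least $-e^2/2$. Thus the cokernel of $\theta$ has degree $O(e^2)$.

Let $\Gamma$ be a prime divisor on $W'$, with valuation ring $R_\Gamma$. For $1\le l\le e_W$, consider the elements of the form $c\epsilon^{l-1}+(\text{higher powers of }\epsilon)$ in the ideal $(\theta P_1,\theta P_2)$ of $R_\Gamma[\epsilon]/(\epsilon^{e_W})$. Let $\mu_l(\Gamma)$ be the least valuation of such a $c$, and put $B_l=\sum_\Gamma\mu_l(\Gamma)\Gamma$. We omit $W$ from the notation. Multiplication by $\epsilon$ shows that
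\[
\operatorname{div}P_1\ge B_1\ge B_2\ge\dots\ge B_{e_W}\ge0.
\]
The degree of $\tilde\cO/(\theta P_1,\theta P_2)$ is the sum of the numbers $\deg B_l=B_l\cdot H$. So \eqref{eq:degB} gives
\begin{equation}\label{eq:layers}
\sum_{W,l}\deg B_l\le\deg Y-\deg Y'+O(ke).
\end{equation}

\smallskip\noindent{\bf Bounding the genus.}
By Fact~\ref{fact:curve}, $-\chi(\cO_Y)\le h^1(\cO_Y)\le3b\deg Y'+h^1(\cO_B)$. By duality on $V(f)$, the number $h^1(\cO_B)$ is at most the dimension of the space of rational sections $\rho$ of $\cO_{V(f)}(e-4)$ for which $\rho P_1$ and $\rho P_2$ are regular. Suppose that the $W$-component of $\theta\rho$ begins with $c\epsilon^{e_W-l}$. Multiplying by the elements that define $\mu_l$ shows that the poles of $c$ are bounded by $B_l$. Hence $h^1(\cO_B)\le\sum_{W,l}h^0(W',B_l+eH)$.

Let $G_l+eH$ be the divisor obtained from $B_l+eH$ by subtracting the fixed part of its linear system. It is the least divisor with the same space of rational functions. Thus $0\le G_l\le B_l$ and $G_1\ge G_2\ge\cdots$. Since $G_l+eH$ is nef, Proposition~\ref{prop:ok} gives
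\[
2h^0(B_l+eH)\le(G_l+eH)\cdot(B_l+eH)+O(q\deg W)=G_l\cdot B_l+O(eq\deg W).
\]
Summing, we obtain
\begin{equation}\label{eq:genus}
-2\chi(\cO_Y)\le\sum_{W,l}G_l\cdot B_l+O(e^2q+b\deg Y').
\end{equation}

\smallskip\noindent{\bf Counting the triple points.}
Fix $W$ and $i\le e_W$. Form the $i\times2i$ matrix whose columns are the coefficients of $\epsilon^j\theta P_1$ and $\epsilon^j\theta P_2$ modulo $\epsilon^i$, for $0\le j<i$. Its maximal minors are forms of degree at most $iD$. Their least valuation along $\Gamma$ is the colength of the column span over $R_\Gamma$, namely $\mu_1(\Gamma)+\dots+\mu_i(\Gamma)$. Their multiples of degree $iD$ therefore cut out a linear system $\mathcal L_i$ without fixed components in the class
\[
T_i=\sum_{l\le i}(DH-B_l).
\]
In particular, $T_i$ is nef.

Discard the points of $\Sigma$ where $\cR$ is not locally free, those on $Y'$, and those on $V(f,\Delta f')$. By Fact~\ref{fact:curve}(c) we have discarded at most
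\begin{equation}\label{eq:discard}
c_3+q\deg Y'+O(keq)
\end{equation}
points. Let $p$ be a remaining point, and work in the local ring at $p$. Since $p\notin Y'$, we have $f\in I_Y$, and $p\in Y$ by \eqref{eq:cyclic}. So $f(p)=0$ and $\Delta(p)f'(p)\ne0$. Thus $p$ lies on exactly one $W$, it is a smooth point of $W$, and $I_Z=(P_1,P_2)$.

Let $i\in[1,e_W]$ be least such that $f_W^i\in I_Y$. Since $Y$ has no embedded points, it has a component $\Gamma$ through $p$ at whose generic point $f_W^{i-1}\notin I_Y$. Then $i$ is the last index for which $\Gamma$ occurs in $B_i$. Assign $p$ to the pair $(\Gamma,i)$.

We claim that $p$ is a base point of $\mathcal L_i$. By \eqref{eq:cyclic}, the inclusion
\[
(P_1,P_2,f_W^i)/(f_W^i)\ \subseteq\ I_Y/(f_W^i)
\]
is strict. It is an equality along every curve in $W$, so it has finite colength. Through $\theta$, both sides are submodules of $\cO_{W,p}^{\,i}$, and the left side is the column span of our matrix. Over a regular local ring of dimension two, a free module cannot have finite positive colength in a torsion-free module. So the column span is not free. If $p$ were not a base point, one maximal minor would divide all the others at $p$. By Cramer's rule its columns would be a basis of the span. This proves the claim.

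Hence the number of points assigned to $(\Gamma,i)$ is at most $T_i\cdot\Gamma$. By Fact~\ref{fact:curve}(c), it is also at most $D\deg\Gamma$. Put $G_{e_W+1}=0$. The curve $\Gamma$ occurs in $B_i$ and not in $G_{i+1}$, so it occurs in $G_i-G_{i+1}$ or in $B_i-G_i$. Use the first bound in the first case and the second in the other. The number of remaining points on $W$ is then at most
\[
\sum_iT_i\cdot(G_i-G_{i+1})+D\sum_i\deg(B_i-G_i)=\sum_l\bigl(D\deg B_l-G_l\cdot B_l\bigr),
\]
where we have summed by parts. Sum over $W$ and add \eqref{eq:discard}. Replacing $D$ by $q$ costs $O(keq)$, and the lemma follows from \eqref{eq:layers} and \eqref{eq:genus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $\cR^*$ from Lemma~\ref{lem:exist}. Let $C^*$ be the set of all lines of $C$ in $Z^*$, and let $Y^*$ be the residual curve. Both $\deg Z^*$ and $|C^*|$ are $q^2+O(q)$, so $\deg Y^*=O(q)$. Propositions~\ref{prop:coh} and~\ref{prop:gen} give $c_3(\cR^*)=O(q^2)$. By \eqref{eq:cyclic} and Fact~\ref{fact:curve}(c), $C^*$ has $O(q^2)$ triple points. Lemma~\ref{lem:link} and \eqref{eq:small} now give $\chi(\cO_{Y^*})\le O(q^2)$.

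Put $b=\lfloor q/\log q\rfloor$. The ideal of $Y^*$ contains two coprime forms of degree at most $1.01q$, so
\[
h^0(\cO_{Y^*}(b))\le h^0(\cO_{Y^*}(3q))=\chi(\cO_{Y^*}(3q))=O(q^2).
\]
Thus $H^0(I_{Y^*}(b))$ has codimension $O(q^2)$ among the forms of degree $b$, and its gcd $F'$ has degree $O(\log^2q)$. The ideal of $Y^*:F'$ contains two coprime forms of degree at most $b$.

Take $k$, $F$ and $\cR$ from Lemma~\ref{lem:lower}, and restrict $\sigma$ to $\cR$. Its form $\phi$ and curve $Z$ satisfy $F\phi^*I_{Z^*}\subseteq\phi I_Z$, so $\phi$ divides $F\phi^*$. Outside $V(F\phi^*)$ we have $Z=Z^*$. Put $f_0=FF'\phi^*$. Let $C_1$ consist of the lines of $C^*$ that are not in $V(f_0)$. These lie in $Z$; let $Y$ be the residual curve. Let $f$ be $f_0^2$ times a power of $x_0$, chosen so that $e=\deg f$ satisfies
\[
\max(1,|m_1|,|m_2|,\deg\phi)\le e=O\bigl(q/(k\sqrt{\log q})\bigr).
\]
If $F'v\in I_{Y^*}$, then
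\[
f_0^2v\,I_{C_1}\subseteq F\phi^*\,I_{Y^*}I_{C^*}\subseteq F\phi^*I_{Z^*}\subseteq I_Z.
\]
So $Y'=Y:f$ is contained in $Y^*:F'$. Hence Lemma~\ref{lem:count} applies, with $\deg Y'=O(q)$. Together with Lemma~\ref{lem:link}, it gives
\[
4|K|\ge q^3+2q^2+\tfrac12q\gamma(\cR)-2c_3(\cR)-O(keq+bq).
\]
Propositions~\ref{prop:coh} and~\ref{prop:gen}, with $l_0=5k$, give $2c_3(\cR)\le80k\gamma(\cR)\le\frac12q\gamma(\cR)$. Since $keq+bq=O(q^2/\sqrt{\log q})$, the theorem follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm:three} makes no use of horizontal lines, and it need not be sharp for Kakeya sets. The constructions in~\cite{BC,SS} give Kakeya sets in $\F^3$ with second term $\frac78q^2$ for odd $q$ and $\frac34q^2$ for even $q$. For $n\ge4$ we do not determine the second-order term. The proof above needs \eqref{eq:defect}, which rests on the fact that four general points in the plane form a complete intersection. The corresponding statement for $2^{n-1}$ points in $\PP^{n-1}$ is false. Finally, for fixed $q$ and $n\to\infty$, Theorem~\ref{thm:all} improves \eqref{eq:BC} only by a constant factor. In that regime other arguments beat both bounds for the smallest fields; for $q=2$, counting pairs of points already does so.
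\end{remark}

\appendix
\section{A matching upper bound for almost Kakeya sets}\label{app}

For odd $q$, the following set is Dvir's construction in different coordinates. For even $q$, it is a small variation on the construction of Kopparty, Saraf and Sudan. Both constructions are presented in~\cite{SS}.

\begin{proposition}
There is an almost Kakeya set in $\F^3$ of size $q^3/4+q^2/2+q/4$ if $q$ is odd, and of size $q^3/4+q^2/2$ if $q$ is even.
\end{proposition}

\begin{proof}
Let
\[
K=\{(b_1^2+tb_1,\ b_2^2+(t+1)b_2,\ t):b_1,b_2,t\in\F\}.
\]
Fixing $b_1,b_2$ and varying $t$ gives a line in direction $(b_1,b_2,1)$.

If $q$ is odd, the map $b\mapsto b^2+cb$ takes $(q+1)/2$ values for every $c$. So $|K|=q(q+1)^2/4$. If $q$ is even, it takes $q/2$ values for $c\ne0$ and $q$ values for $c=0$. The slices $t=0$ and $t=1$ then have $q^2/2$ points each, and the other $q-2$ slices have $q^2/4$ points each.
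\end{proof}

\end{document}
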